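\documentclass[amsmath,amssymb,onecolumn,nofootinbib,prd]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\Mb}{M_{\rm br}}

\begin{document}

\title{A Selection Rule for Lepton Flavour Violation\\ in Anomaly-free Hidden Photon Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal anomaly-free $U(1)_X$ extensions of the Standard Model, the hidden photon conserves charged lepton flavour at tree level. It has been argued that small neutrino masses suppress the loop corrections for every such group. We calculate the one-loop flavour changing couplings for arbitrary lepton charges and Majorana masses, exactly in the active--sterile mixing, and find that the suppression obeys a selection rule. Between leptons of \emph{different} charge the coupling always vanishes with the light neutrino masses. Away from explicitly identified textures, we bound the branching ratio of $\ell_j\to\ell_iX$ by $(m_\nu/m_j)^2$ times a squared logarithm and a squared Majorana Yukawa coupling, for any gauge coupling and hidden photon mass. Between leptons of \emph{equal} charge the coupling can stay finite as $m_\nu\to0$. In particular, the $U(1)_{B-3L_\tau}$ boson can be produced in $\mu\to eX$ at the present experimental limit, although neither lepton is charged under it.
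\end{abstract}

\maketitle

\section{Introduction}

Flavour changing decays are among the most sensitive probes of light vector bosons, because emission of the longitudinal mode is not suppressed by a small gauge coupling~\cite{Heeck16}. With three right-handed neutrinos as the only new fermions, anomaly cancellation and the observed mixing single out $U(1)_{B-L}$, $U(1)_{B-3L_i}$, $U(1)_{L_i-L_j}$ and their combinations~\cite{AHK,BFM}. Bauer, Foldenauer and Mosny showed that the gauge bosons of these groups have no flavour changing couplings to charged fermions at tree level~\cite{BFM}. They also argued that loop-induced lepton transitions are strongly suppressed by neutrino masses in all cases. Their argument is a unitarity sum over the three light neutrinos. It leaves out the heavy states and does not give a rate.

Heavy neutrinos are known to matter in related models. The majoron has one-loop flavour changing couplings proportional to the square of the Dirac mass matrix~\cite{Pilaftsis,GCH,HP}, and these have been generalised as an expansion in well separated mass scales~\cite{HBV}. By Goldstone equivalence the same couplings are expected for $U(1)_{B-L}$. Non-decoupling effects have also been found for scalars in models with softly broken family lepton numbers~\cite{GL}, and their possible role for a $Z'$ was noted in~\cite{DDV}. These results do not settle the case of family dependent gauge charges. There the symmetry restricts the Dirac mass matrix, and the loop-induced rotation of the charged leptons contributes to the coupling. To our knowledge, neither the general coupling nor a bound on it is available. Flavour violation at tree level requires an extended field content, such as a second Higgs doublet~\cite{Heeck16,Asai}.

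We derive the one-loop coupling for all minimal anomaly-free groups. For leptons of different charge we turn the suppression proposed in~\cite{BFM} into an explicit inequality. For leptons of equal charge we show that it fails, even if the common charge is zero. We then work out the consequences for two-body muon and tau decays.

\section{Charges and Mass Matrices}

We use the field content of~\cite{BFM}. The lepton doublets, charged singlets and right-handed neutrinos all have the charge matrix $Q=\text{diag}(q_e,q_\mu,q_\tau)\ne0$, and the quarks have the universal charge $-\text{tr}\,Q/9$. The Higgs doublet is neutral and kinetic mixing is neglected. Any number of singlet scalars $\phi_p$, with charges $x_p$ and vacuum values $v_p/\sqrt2$, break $U(1)_X$. As in~\cite{BFM}, we speak of the $a^3$, $a^2b$ and $abc$ classes if $Q$ has one, two or three distinct eigenvalues.

Both lepton Yukawa matrices commute with $Q$, so they can be diagonalised within each of its eigenspaces. Indices $i,j,k$ refer to the charged lepton mass basis, with masses $m_i$. Indices $a,b=1,2,3$ refer to the basis in which the neutrino Dirac mass matrix is diagonal. The doublets are related by $L_i=\sum_aU_{ia}L_a$, where $U$ is unitary and $U_{ia}=0$ unless $q_i=q_a$. For the left-handed fields $\chi=(\nu_L,N)$ with $N=\nu_R^c$, the mass term is $-\frac12\chi^T\cM\chi+\text{h.c.}$, and the mass and charge matrices are
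\begin{equation}
\cM=\begin{pmatrix}0&D\\ D&M\end{pmatrix},\qquad
\cQ=\begin{pmatrix}Q&0\\0&-Q\end{pmatrix},\qquad
D=\text{diag}(D_1,D_2,D_3).
\end{equation}
Here $D_a=y_av/\sqrt2$ with $v=246$ GeV and $D_1\ge D_2\ge D_3>0$. The Majorana matrix $M$ is symmetric and invertible. We define
\begin{equation}\label{eq:seesaw}
m_\nu=-DM^{-1}D,\qquad K=m_\nu^{-1},\qquad \hat m=\|m_\nu\|,\qquad \hat q=\|Q\|,
\end{equation}
where $\|\cdot\|$ is the largest singular value. In the seesaw limit $m_\nu$ is the tree-level light neutrino mass matrix and $\hat m$ is the largest light mass. The inequalities below hold exactly for the matrix defined by \eqref{eq:seesaw}.

The breaking of $U(1)_X$ enters the fermion sector only through
\begin{equation}
\cB=QM+MQ.
\end{equation}
Gauge invariant mass terms drop out of $\cB$. Writing $M=M_{\rm bare}+\sum_p(h_pv_p+h_p'v_p^*)/\sqrt2$ and $f^2\equiv M_X^2/g_X^2=\sum_px_p^2|v_p|^2$, the Cauchy--Schwarz inequality gives
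\begin{equation}\label{eq:lambda}
\lambda\equiv\frac{\|\cB\|}{f}\le\Big[\frac12\sum_p\big(\|h_p\|+\|h'_p\|\big)^2\Big]^{1/2}.
\end{equation}
Thus $\lambda$ is at most of the size of the Majorana Yukawa couplings, however large the bare masses are. We also write $\Mb=\|\cB\|/\hat q$.

\section{Flavour changing Couplings at One Loop}\label{sec:loop}

For $m_j,M_X\ll M_W$ the leading flavour changing interaction is
\begin{equation}\label{eq:L}
\mathcal L\ni g_XX_\mu\,\bar\ell_i\gamma^\mu\big(\Delta^L_{ij}P_L+\Delta^R_{ij}P_R\big)\ell_j+\text{h.c.},\qquad m_i<m_j .
\end{equation}
It is generated by loops of neutrinos with a $W$ or a charged Goldstone boson. Let $s$ be the squared Euclidean loop momentum and $w=M_W^2$. We introduce the $3\times3$ matrices
\begin{equation}\label{eq:G}
\Omega=s+D^2,\qquad J=M\Omega^{-1},\qquad G=(\Omega+sJ\Omega J^\dagger)^{-1},
\end{equation}
and the combinations
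\begin{align}
\Phi&=DGD,\notag\\
\Xi&=s\,DG(\cB J^\dagger+J\cB^\dagger)GD,\label{eq:kernels}\\
\Theta&=[\Phi,[\Phi,Q]]+s^2\{DGJJ^\dagger GD,Q\}+2s^2DGJQJ^\dagger GD.\notag
\end{align}
The calculation in Appendix~\ref{app:loop} gives
\begin{equation}\label{eq:Delta}
\Delta^L_{ij}=E_{ij}+r\,A_{ij},\qquad
\Delta^R_{ij}=\frac{2m_im_j}{m_j^2-m_i^2}\,A_{ij},\qquad
r=\frac{m_j^2+m_i^2}{m_j^2-m_i^2},
\end{equation}
where $E_{ij}=(UEU^\dagger)_{ij}$, likewise for $A$, and
\begin{align}
E&=-\frac1{32\pi^2v^2}\int_0^\infty\! ds\,\frac{(s+4w)\,\Xi+(s-2w)\,\Theta}{s+w},\label{eq:E}\\
A&=\frac3{32\pi^2v^2}\int_0^\infty\! ds\,\frac{s(s+2w)}{(s+w)^2}\,[Q,\Phi].\label{eq:A}
\end{align}
No expansion in $D/M$ or in ratios of neutrino masses to $M_W$ has been made. The term $A$ comes from rediagonalising the charged lepton masses and is absent for $q_i=q_j$.

Two limits are useful. At leading order in $D$ one has $G=(s+MM^\dagger)^{-1}$ and $J=M/s$. If also $[Q,MM^\dagger]=0$, then $A=0$ and $\Xi=\Theta=2DG(QMM^\dagger+MQM^\dagger)GD$, so that the $W$ mass drops out and
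\begin{align}
E&=-\frac{q\,D^2}{4\pi^2v^2}&&\text{for } Q=q\,\mathbf 1,\label{eq:BL}\\
E&=-\frac{1}{8\pi^2v^2}\,D\Big(Q+\frac{MQM^\dagger}{M_0^2}\Big)D&&\text{for } MM^\dagger=M_0^2\,\mathbf 1.\label{eq:deg}
\end{align}
Equation \eqref{eq:BL} checks the calculation. For one scalar of charge $\pm2q$ and vacuum value $v_1/\sqrt2$, the longitudinal mode couples with strength $m_j|(UD^2U^\dagger)_{ij}|/(8\pi^2v^2v_1)$. This is the known majoron coupling, Eq.~(11) of~\cite{HP}.

All our bounds follow from one inequality. Set $\rho_a(s)=\sqrt{\Phi_{aa}}$, and let $\Delta^L_{ab}=E_{ab}+rA_{ab}$ at fixed $r$. In Appendix~\ref{app:bounds} we prove
\begin{equation}\label{eq:master}
|\Delta^L_{ab}|\le\frac{3\,I_{ab}}{4\pi^2v^2},\qquad
I_{ab}=\hat q\int_0^\infty\! ds\;\rho_a\rho_b\,\min\Big(1,\frac{\Mb}{\sqrt s}\Big).
\end{equation}
The coupling $\Delta^R$ obeys the same bound multiplied by $m_i/m_j$.

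\section{The Selection Rule}

The gauge symmetry forces $D$ to commute with $Q$. Leptons of different charge therefore couple to different right-handed neutrinos, and a transition between them needs two Dirac masses. Leptons of equal charge can share a single one. Small neutrino masses limit the product of two Dirac masses, but not a single Dirac mass. We now make these statements precise.

\subsection{Leptons of different charge}

Let $q_i\ne q_j$ and write $\ln_+x=\max(0,\ln x)$. Without any assumption on the texture of $m_\nu$, we will show that
\begin{equation}\label{eq:weak}
|\Delta^L_{ij}|\le\frac{3\sqrt2}{4\pi^2}\,\frac{\hat q\,\delta_0}{v^2}\Big(4+\ln_+\frac{\Mb^2}{\delta_0}\Big),\qquad \delta_0=D_1\sqrt{\hat m\|M\|}.
\end{equation}
The coupling therefore vanishes as $\hat m\to0$ whenever the Dirac and Majorana masses stay bounded.

A much stronger bound holds in terms of an effective light neutrino mass $\bar m$. If $\{q_1,q_2\}\ne\{q_i,q_j\}$ we set $\bar m=\hat m$. Otherwise we set
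\begin{equation}\label{eq:mbar}
\bar m=\max\Big\{\hat m,\ \min\Big(\frac{\sqrt2\,\hat m^2}{|(m_\nu)_{33}|},\frac1{\hat K}\Big)\Big\},\qquad
\hat K^2=\frac{\big|(q_1+q_2)^2K_{12}^2-4q_1q_2K_{11}K_{22}\big|}{\hat q^{\,2}}.
\end{equation}
Whenever $\bar m$ is finite,
\begin{equation}\label{eq:strong}
|\Delta^L_{ij}|\le\frac{3\sqrt2}{4\pi^2}\,C\,\frac{\bar m\,\|\cB\|}{v^2},\qquad
C=4+\max\Big\{2\ln_+\frac{D_1^2}{\bar m\Mb},\ \ln_+\frac{\Mb}{\bar m}\Big\}.
\end{equation}
Only the symmetry breaking part of $M$ appears in \eqref{eq:strong}. This is what will remove the seesaw scale from the bound on the decay rate.

To prove both statements, note that $\Delta^L_{ij}=\sum U_{ia}\Delta^L_{ab}U_{jb}^*$, where only terms with $q_a=q_i$ and $q_b=q_j$ contribute. One of these two eigenspaces has dimension one, and the other has dimension at most two. Hence $|\Delta^L_{ij}|\le\sqrt2\max|\Delta^L_{ab}|$, and it suffices to bound $I_{ab}$ for these pairs.

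We first bound $\rho_a$. With $F=D^2\Omega^{-1}=\text{diag}(F_1,F_2,F_3)$, where $1\ge F_1\ge F_2\ge F_3$, the relation $M=-DKD$ gives
\begin{equation}
\Phi^{-1}=F^{-1}+s\,KFK^\dagger .
\end{equation}
For positive definite $P_1,P_2$, completing the square shows that $z^\dagger(P_1^{-1}+P_2^{-1})^{-1}z$ is the minimum over $x$ of $x^\dagger P_1x+(z-x)^\dagger P_2(z-x)$~\cite{AD}. For all vectors $z$ and $x$ we therefore have
\begin{equation}\label{eq:var}
z^\dagger\Phi z\le x^\dagger Fx+\frac1s\sum_b\frac{|(m_\nu(z-x))_b|^2}{F_b}.
\end{equation}
Let $e_a$ be the basis vectors. Taking $z=e_a$ with $x=z$ or $x=0$ gives $\rho_a^2\le\min\{F_a,\hat m^2/(sF_3)\}$, and so
\begin{equation}\label{eq:rho3}
\rho_a\rho_b\le\min\Big(1,\frac{D_aD_b}s\Big),\qquad \rho_a\rho_3\le\frac{\hat m}{\sqrt s}.
\end{equation}

The pair $(1,2)$ needs two further estimates. For the first, choose $z=e_1$ and $x=\xi e_3$ with $\xi=(m_\nu)_{31}/(m_\nu)_{33}$. The term $b=3$ in \eqref{eq:var} then vanishes, and $1+|\xi|^2\le\zeta^2\equiv\hat m^2/|(m_\nu)_{33}|^2$. It follows that $\rho_1^2\le\zeta^2[F_3+\hat m^2/(sF_2)]$. Multiplying the first term by $\rho_2^2\le\hat m^2/(sF_3)$ and the second by $\rho_2^2\le F_2$, we find
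\begin{equation}\label{eq:rho12}
\rho_1\rho_2\le\frac{\sqrt2\,\hat m^2}{|(m_\nu)_{33}|\,\sqrt s}.
\end{equation}
For the second, use $\cB_{ab}=-(q_a+q_b)D_aK_{ab}D_b$. The upper left $2\times2$ minor of $\cB$ has modulus $(\hat q\hat KD_1D_2)^2$ and cannot exceed $\|\cB\|^2$. Hence
\begin{equation}\label{eq:minor}
D_1D_2\le\Mb/\hat K .
\end{equation}

By \eqref{eq:rho3}--\eqref{eq:minor}, each contributing pair satisfies $\rho_a\rho_b\le\bar m/\sqrt s$ or $D_aD_b\le\bar m\Mb$. In the first case we set $p=\sqrt s$ and $p_1=\max(D_1^2/\bar m,\Mb)$, and obtain
\begin{equation}\label{eq:I1}
I_{ab}\le2\hat q\bar m\int_0^\infty\! dp\,\min\Big(1,\frac{p_1}p\Big)\min\Big(1,\frac{\Mb}p\Big)=\bar m\|\cB\|\Big(4+2\ln\frac{p_1}{\Mb}\Big).
\end{equation}
For the second case, any $\delta\ge D_aD_b$ gives
\begin{equation}\label{eq:I2}
I_{ab}\le\hat q\int_0^\infty\! ds\,\min\Big(1,\frac\delta s\Big)\min\Big(1,\frac{\Mb}{\sqrt s}\Big)\le\hat q\,\delta\Big(4+\ln_+\frac{\Mb^2}\delta\Big).
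\end{equation}
The last integral equals $\delta[3+\ln(\Mb^2/\delta)]$ if $\delta\le\Mb^2$, and is at most $4\Mb\sqrt\delta\le4\delta$ otherwise. Choosing $\delta=\bar m\Mb$ completes the proof of \eqref{eq:strong}.

For \eqref{eq:weak}, take a unit vector $z$ in the span of $e_1,e_2$ with $(Kz)_3=0$. Since $|Kz|\ge1/\hat m$, the upper left $2\times2$ block of $K$ has norm at least $1/\hat m$. By \eqref{eq:seesaw} its norm is at most $\|M\|/D_2^2$. Thus $D_2^2\le\hat m\|M\|$, and \eqref{eq:I2} with $\delta=\delta_0$ proves \eqref{eq:weak}.

It remains to find when $\bar m$ is infinite. Since $(m_\nu)_{33}\det K=K_{11}K_{22}-K_{12}^2$ and $q_1\ne q_2$, this happens precisely when \eqref{eq:mbar} applies and
\begin{equation}\label{eq:exc}
K_{12}=0\quad\text{and}\quad K_{11}K_{22}=0.
\end{equation}
In the $abc$ class, \eqref{eq:exc} means that one row of $m_\nu$ has a diagonal and an off-diagonal zero. These are the textures $\boldsymbol A_{1,2}$, $\boldsymbol B_{3,4}$ and $\boldsymbol D_{1,2}$ of~\cite{FXZ}.

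In the $a^2b$ class, let $k$ be the flavour whose charge differs from the other two. Let $K'$ be the $2\times2$ block of $K$ for those two, and $t$ the column connecting them to $k$. Equation \eqref{eq:exc} requires either $K_{kk}=0$, or a vector $x\ne0$ with $x^Tt=x^TK'x=0$. The latter implies $t^T\text{adj}(K')\,t=0$, that is, $\det K=K_{kk}\det K'$. Therefore, if
\begin{equation}\label{eq:exc2}
K_{kk}\ne0\quad\text{and}\quad K_{kk}(m_\nu)_{kk}\ne1,
\end{equation}
then $\bar m$ is finite for every $U$. By compactness it is then bounded by a number that depends only on $Q$ and on $m_\nu$ in the flavour basis.

Neither power of the neutrino mass can be improved. In \eqref{eq:deg} with generic $M$, scaling $D\propto\sqrt\epsilon$ makes both $m_\nu$ and the coupling linear in $\epsilon$, as in \eqref{eq:strong}. For the square root in \eqref{eq:weak}, take $M_{12}=M_{13}=M_{22}>0$ and $M_{11}=M_{23}=M_{33}=0$, with $D_1$ fixed, $D_2\propto\sqrt\epsilon$ and $D_3\propto\epsilon$. Then $m_\nu=O(\epsilon)$, and $m_\nu/\epsilon$ approaches an exceptional texture. At $\epsilon=0$ the matrix $G^{-1}$ is tridiagonal with a positive $(1,2)$ entry, so $G_{12}<0$ for all $s$. Hence $A_{12}$, and with it $\Delta^R$, is of order $\sqrt\epsilon$.

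\subsection{Leptons of equal charge}\label{sec:equal}

Now let $q_i=q_j=q$, and let $k$ be the third flavour. Take any invertible light mass matrix with
\begin{equation}\label{eq:generic}
K_{ii}K_{jj}\ne0,\qquad (m_\nu)_{kk}\ne0,\qquad K_{kk}(m_\nu)_{kk}\ne1 .
\end{equation}
The quadratic equation
\begin{equation}\label{eq:u}
K_{ii}\,u_i^{*2}+2K_{ij}\,u_i^*u_j^*+K_{jj}\,u_j^{*2}=0,\qquad |u_i|^2+|u_j|^2=1,
\end{equation}
then has a solution with $u_iu_j\ne0$. We claim that for any $D_1>0$, $M_*>0$ and $0<\alpha<\pi/2$ there is a family of models with light mass matrix $\epsilon\,m_\nu$ and bounded Majorana masses, such that
\begin{equation}\label{eq:equal}
\lim_{\epsilon\to0}\Delta^L_{ij}=-\frac{y_1^2}{16\pi^2}\,\frac{M_*^2}{M_*^2+D_1^2}\,\big[2q+(q_k-q)\sin^2\alpha\big]\,u_iu_j^* .
\end{equation}
The bracket is non-zero for all but at most one value of $\alpha$.

To construct the family, take the first column of $U$ to be $u$ and the third to be the flavour $k$. (The order of $D_2$ and $D_3$ plays no role here.) In this basis \eqref{eq:u} reads $K_{11}=0$. Then $K_{12}^2=-(m_\nu)_{kk}\det K\ne0$. Also $K_{13}\ne0$, since otherwise $\det K=-K_{12}^2K_{33}$ and $K_{kk}(m_\nu)_{kk}=1$. We can therefore set
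\begin{equation}
D_2=\frac{\epsilon M_*\cos\alpha}{D_1|K_{12}|},\qquad
D_3=\frac{\epsilon M_*\sin\alpha}{D_1|K_{13}|},\qquad M=-\frac1\epsilon DKD .
\end{equation}
This reproduces $\epsilon\,m_\nu$ exactly. One scalar for each non-zero value of $|q_a+q_b|$ suffices to generate $M$. As $\epsilon\to0$,
\begin{equation}
M\to M_*(e_1n^T+ne_1^T),
\end{equation}
where the unit vector $n$ has $n_1=0$, $|n_2|=\cos\alpha$ and $|n_3|=\sin\alpha$.

The bounds of Appendix~\ref{app:bounds} allow the limit to be taken under the integrals, by dominated convergence. Only the $(1,1)$ entries survive. In the limit $e_1$ is an eigenvector of $G$ with eigenvalue $1/(s+D_1^2+M_*^2)$, and $\Phi$ commutes with $Q$. From \eqref{eq:kernels},
\begin{equation}
\Xi_{11}=\Theta_{11}=\frac{2\,(q+n^\dagger Qn)\,D_1^2M_*^2}{(s+D_1^2+M_*^2)^2}.
\end{equation}
Inserting this into \eqref{eq:E} gives \eqref{eq:equal}.

The limit is protected by a symmetry, as in other seesaw models with large Yukawa couplings~\cite{KS}. At $\epsilon=0$ the Lagrangian conserves a lepton number under which the doublets, the charged singlets and $\nu_{R1}$ have charge $+1$, while $\nu_{R2}$ and $\nu_{R3}$ have charge $-1$. The light masses fix the flavour direction of the large coupling through \eqref{eq:u}, in analogy with the minimal seesaw~\cite{GHHH}. The heavy neutrinos form a Dirac fermion whose two components can carry different $U(1)_X$ charges. This is why \eqref{eq:equal} is non-zero even for $q=0$.

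\section{Searching for $\ell_j\to\ell_iX$ Decays}

For $M_X<m_j$, neglecting $m_i$, the interaction \eqref{eq:L} gives
\begin{equation}\label{eq:rate}
\mathcal R_{ij}\equiv\frac{\Gamma(\ell_j\to\ell_iX)}{\Gamma(\ell_j\to\ell_i\nu\bar\nu)}
=\frac{12\pi^2v^4\,|\Delta^L_{ij}|^2}{m_j^2f^2}\,(1-z)^2(1+2z),\qquad z=\frac{M_X^2}{m_j^2}.
\end{equation}
As usual, operators with more derivatives are dropped. This requires the sterile neutrinos that contribute to be heavy compared with $m_j$. The phase space factor is at most one, so for different charges \eqref{eq:strong} and \eqref{eq:lambda} imply
\begin{equation}\label{eq:ratebound}
\mathcal R_{ij}\le\frac{27}{2\pi^2}\,C^2\lambda^2\,\frac{\bar m^2}{m_j^2}.
\end{equation}
Neither $g_X$ nor $M_X$ appears, and the seesaw scale enters only through the logarithm in $C$. For $D_1\le1$ TeV, $1\text{ GeV}\le\Mb\le10^{19}$ GeV and $\bar m\ge0.05$ eV one has $C<80$. Then
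\begin{equation}\label{eq:numbers}
\text{Br}(\mu\to eX)\lesssim8\times10^{-15}\,\lambda^2\Big(\frac{\bar m}{0.1\text{ eV}}\Big)^2,\qquad
\text{Br}(\tau\to\ell X)\lesssim5\times10^{-18}\,\lambda^2\Big(\frac{\bar m}{0.1\text{ eV}}\Big)^2 .
\end{equation}
Table~\ref{tab} shows which transitions are subject to these bounds.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline\hline
Gauge group & $\mu\to eX$ & $\tau\to eX$ & $\tau\to\mu X$\\
\hline
$U(1)_{B-L}$ & $m_\nu^0$ & $m_\nu^0$ & $m_\nu^0$\\
$U(1)_{B-3L_e}$ & $m_\nu^2$ & $m_\nu^2$ & $m_\nu^0$\\
$U(1)_{B-3L_\mu}$ & $m_\nu^2$ & $m_\nu^0$ & $m_\nu^2$\\
$U(1)_{B-3L_\tau}$ & $m_\nu^0$ & $m_\nu^2$ & $m_\nu^2$\\
$U(1)_{L_i-L_j}$ & $m_\nu^2$ & $m_\nu^2$ & $m_\nu^2$\\
\hline\hline
\end{tabular}
\caption{Scaling of the largest possible rate with the light neutrino masses, up to logarithms, for a generic texture of $m_\nu$.}
\label{tab}
\end{table}

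\subsection{$U(1)_{L_i-L_j}$}

For these groups, and the rest of the $abc$ class, all three transitions obey \eqref{eq:ratebound}. The matrix $U$ is a permutation up to phases, so that $\bar m\le\sqrt2\,\hat m^2/|(m_\nu)_{kk}|$, where $k$ is the flavour not involved in the decay.

As an example, consider normal ordering with $m_{\nu_2}\le m_{\nu_3}/4$ and a PMNS element $|V_{\tau3}|^2\ge0.4$. The triangle inequality gives $|(m_\nu)_{\tau\tau}|\ge\hat m/4$ for all phases. For muon decay this means $\bar m\le0.3$ eV and $\text{Br}(\mu\to eX)\lesssim7\times10^{-14}\lambda^2$, with any number of singlet scalars. Proposed searches for an invisible $X$ reach $10^{-8}$--$10^{-7}$~\cite{CRZZ}. A signal would therefore exclude all these models with perturbative $\lambda$.

\subsection{$U(1)_{B-3L_k}$}

The two transitions involving $\ell_k$ obey \eqref{eq:ratebound}. With a single scalar of charge $3$ one has $K_{kk}=0$, so \eqref{eq:exc2} fails. The bound still holds, with $\bar m$ evaluated for the actual $U$. It becomes empty only for the one alignment of the Dirac masses that gives $K_{12}=0$.

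The third transition connects two neutral leptons. Setting $q=0$ and $q_k=-3$ in \eqref{eq:equal}, we find for $D_1\ll M_*$ and $M_X\ll m_j$
\begin{equation}
\mathcal R_{ij}=\frac{27}{64\pi^2}\,\frac{v^4y_1^4\sin^4\alpha}{m_j^2f^2}\,|u_iu_j|^2,\qquad \lambda f=3M_*\sin\alpha .
\end{equation}
For $U(1)_{B-3L_\tau}$ this reads
\begin{equation}\label{eq:mueX}
\text{Br}(\mu\to eX)=1.4\times10^{-4}\;y_1^4\sin^4\alpha\;|u_eu_\mu|^2\Big(\frac{10^7\text{ GeV}}f\Big)^2 .
\end{equation}
The flavour factor is fixed by the light neutrinos. For normal ordering with $m_{\nu_1}\ll m_{\nu_2}$, equation \eqref{eq:u} reduces to $u_e^*V_{e1}+u_\mu^*V_{\mu1}\simeq0$. With $|V_{e1}|\simeq0.82$ and $0.25\lesssim|V_{\mu1}|\lesssim0.5$~\cite{NuFit}, this gives $|u_eu_\mu|\simeq0.28$--$0.44$.

At such large $f$ the $X$ boson is invisible. For $M_X<13$ MeV the TWIST limit is $5.8\times10^{-5}$ or stronger, depending on the decay asymmetry~\cite{TWIST}. It requires
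\begin{equation}
M_X/g_X\gtrsim1.5\times10^7\text{ GeV}\times y_1^2\sin^2\alpha\,|u_eu_\mu| .
\end{equation}
The point $y_1=\lambda=1$, $\sin^2\alpha=1/2$, $|u_eu_\mu|=0.4$, $f=10^7$ GeV has $\text{Br}(\mu\to eX)\simeq6\times10^{-6}$, well within future reach. The physical neutrino masses correspond here to $D_{2,3}/D_1\sim m_\nu M_*/D_1^2\sim10^{-8}$, so the limit \eqref{eq:equal} is accurate. The third sterile neutrino is light, with a mass of order $m_\nu M_*^2/D_1^2$. Its effect on the decay vanishes with $\epsilon$. We have not studied its cosmology.

\section{Conclusions}

We have calculated the one-loop flavour changing lepton couplings of the hidden photon for all minimal anomaly-free $U(1)_X$ extensions of the Standard Model with Majorana neutrinos. For leptons of different charge the couplings vanish with the light neutrino masses, and the decay rates obey \eqref{eq:ratebound} for any gauge coupling and hidden photon mass. At the exceptional textures \eqref{eq:exc} only the weaker bound \eqref{eq:weak} is established. Both powers of the neutrino mass are optimal, although the numerical constants are not claimed to be. The bounds refer to tree-level neutrino masses and vanishing kinetic mixing.

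For leptons of equal charge, small neutrino masses give no protection. This includes one transition for each $U(1)_{B-3L_k}$ group, for which the suppression proposed in~\cite{BFM} does not hold in general. For generic neutrino mass textures, observing $\ell_j\to\ell_iX$ in these models would show that $\ell_i$ and $\ell_j$ carry the same $U(1)_X$ charge.

\appendix

\section{Loop Calculation}\label{app:loop}

Let $\cU^T\cM\,\cU=m_n$ be the diagonal mass matrix of the six Majorana fields $n$. Let $\cU_\nu$ denote the first three rows of $\cU$, and set $\cC=\cU^\dagger\cQ\,\cU$. In Feynman gauge, with charged Goldstone boson $\varphi^-$ and charged lepton mass matrix $m_\ell$,
\begin{equation}
\mathcal L\ni\frac g{\sqrt2}\Big[\bar\ell\,\slashed W^-\cU_\nu P_Ln-\frac{\varphi^-}{M_W}\bar\ell\,(m_\ell\,\cU_\nu P_L-\cU_\nu m_nP_R)\,n+\text{h.c.}\Big]
+\frac{g_X}2\bar n\slashed X(\cC P_L-\cC^*P_R)n .
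\end{equation}
The $X$ boson does not couple to $W^\pm$ or $\varphi^\pm$, and loops of neutral bosons conserve charged lepton flavour. To first order in external momenta and in $m_\ell$, the effective Lagrangian is
\begin{equation}\label{eq:Leff}
\bar\ell_L\big[(1+Z)\,i\slashed\partial+g_X\slashed X(Q+\Lambda)\big]\ell_L
+\bar\ell_R\big[i\slashed\partial+g_X\slashed XQ\big]\ell_R
-\big[\bar\ell_L(1+S)\,m_\ell\,\ell_R+\text{h.c.}\big].
\end{equation}

In the vertex diagrams with loop momentum $k$, the neutrino line has the numerator $\cC\slashed k\slashed X\slashed k-m_n\cC^*m_n\slashed X$ between two $W$ vertices. Between two Goldstone vertices it has the numerator $m_n^2\cC m_n^2\slashed X-m_n\cC^*m_n\slashed k\slashed X\slashed k$. In $d$ dimensions $\slashed k\slashed X\slashed k\to-ck^2\slashed X$ with $c=1-2/d$, and $\gamma^\mu\slashed X\gamma_\mu=(2-d)\slashed X$. The sums over mass eigenstates are expressed through
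\begin{equation}
H=\cM^\dagger\cM=\cU m_n^2\,\cU^\dagger,\qquad P=\cM^\dagger\cQ\cM=\cU m_n\cC^*m_n\cU^\dagger,\qquad R=(s+H)^{-1}.
\end{equation}
We write $\langle Y\rangle=\frac{g^2}{32\pi^2}\int\frac{s\,ds}{s+w}\,Y_{\nu\nu}$, continued to $d$ dimensions, where $\nu\nu$ denotes the upper left block. The diagrams give
\begin{align}
\Lambda&=\big\langle(d-2)\,R(cs\cQ-P)R+R(H\cQ H-csP)R/w\big\rangle,\\
Z&=\big\langle(d-2+H/w)(cs+H)R^2\big\rangle=\Big\langle\frac{2s}{d\,(s+w)}(d-2+H/w)R\Big\rangle,\label{eq:Z}\\
S&=\langle HR/w\rangle .
\end{align}
The two forms of $Z$ correspond to routing the external momentum through the fermion or through the boson.

After the kinetic term is normalised, the left-handed coupling is $Q+E$ and the mass matrix is $(1+T)m_\ell$, where $E=\Lambda-\frac12\{Q,Z\}$ and $T=S-Z/2$. The off-diagonal masses are removed by $\ell_{L,R}\to(1+\omega^{L,R})\ell_{L,R}$ with antihermitian $\omega^{L,R}$ satisfying $T_{ij}m_j-\omega^L_{ij}m_j+m_i\omega^R_{ij}=0$ for all $i\ne j$. The solution is $\omega^L_{ij}=rT_{ij}$ and $\omega^R_{ij}=2m_im_jT_{ij}/(m_j^2-m_i^2)$. The couplings change by $[Q,\omega^{L,R}]$, which gives \eqref{eq:Delta} with $A=[Q,T]$.

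To isolate the symmetry breaking, define $\cV=\cM^\dagger(\cQ\cM+\cM\cQ)=\cM^\dagger\,\text{diag}(0,-\cB)$. Then
\begin{equation}
P=\tfrac12(\cV+\cV^\dagger)-\tfrac12\{H,\cQ\},\qquad [R,\cQ]=-R(\cV-\cV^\dagger)R .
\end{equation}
We insert this into $\Lambda$, use the first form of $Z$, and eliminate $H$ with $HR=1-sR$. The remaining terms with fewer than two factors of $R$ cancel, leaving
\begin{equation}\label{eq:Eint}
E=-\frac12\Big\langle\Big(d-2+\frac{cs}w\Big)R(\cV+\cV^\dagger)R+(1-c)\,s\Big(\frac sw-d+2\Big)[R,[R,\cQ]]\Big\rangle .
\end{equation}
In particular, $E$ vanishes identically if $\cB=0$, as the Ward identity requires.

Multiplying by $s+H$ verifies the first two of the following relations, and the third follows from them:
\begin{equation}\label{eq:blocks}
R_{\nu\nu}=\frac{1-\Phi}s,\qquad R_{\nu N}=-DGJ,\qquad (R\cM^\dagger)_{\nu N}=DG .
\end{equation}
They imply
\begin{equation}\label{eq:ident}
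s\big(R(\cV+\cV^\dagger)R\big)_{\nu\nu}=\Xi,\qquad s^2[R,[R,\cQ]]_{\nu\nu}=\Theta,\qquad s[\cQ,R]_{\nu\nu}=-[Q,\Phi].
\end{equation}
By Appendix~\ref{app:bounds} and \eqref{eq:rho3}, these three matrices are bounded at small $s$ and are $O(s^{-3/2})$ at large $s$. All integrals therefore converge and we may set $d=4$. With $g^2/w=4/v^2$, equation \eqref{eq:Eint} becomes \eqref{eq:E}. Finally, the second form of $Z$ gives
\begin{equation}
[Q,T]=\frac1{8\pi^2v^2}\int_0^\infty\frac{s\,ds}{s+w}\Big[1-\frac{s-2w}{4(s+w)}\Big][Q,\Phi],
\end{equation}
which is \eqref{eq:A}.

\section{Bounds on the Loop Functions}\label{app:bounds}

Row $a$ of $DG^{1/2}$ has length $\rho_a$. For any matrix $Y$ we thus have
\begin{equation}\label{eq:CS}
\big|(DG^{1/2}YG^{1/2}D)_{ab}\big|\le\rho_a\rho_b\|Y\| .
\end{equation}
From $G^{-1}=\Omega+sJ\Omega J^\dagger$ together with $\Omega\ge s$ and $\Omega\ge D^2$, we obtain
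\begin{equation}\label{eq:norms}
\|G^{1/2}\|\le s^{-1/2},\qquad \|G^{1/2}J\|\le s^{-1},\qquad D^2+s^2JJ^\dagger\le G^{-1}.
\end{equation}

We first bound the loop functions by $\hat q$. Since $s\cB J^\dagger=Q(G^{-1}-\Omega)+sJQ\Omega J^\dagger$, the definitions \eqref{eq:kernels} can be rewritten as
\begin{align}
\Xi&=\{\Phi,Q\}+2DG\,(sJQ\Omega J^\dagger-Q\Omega)\,GD,\\
\Theta&=\{DG(D^2+s^2JJ^\dagger)GD,Q\}+2DG\,(s^2JQJ^\dagger-QD^2)\,GD .
\end{align}
In both lines the last bracket lies between $-\hat qG^{-1}$ and $\hat qG^{-1}$. Equation \eqref{eq:CS} gives
\begin{equation}\label{eq:qb}
|\Xi_{ab}|\le4\hat q\rho_a\rho_b,\qquad|\Theta_{ab}|\le4\hat q\rho_a\rho_b,\qquad|[Q,\Phi]_{ab}|\le2\hat q\rho_a\rho_b .
\end{equation}

Next we bound them by $\|\cB\|$. Use $[R,\cQ]=-R(\cV-\cV^\dagger)R$ and $R^2=-R'$ in \eqref{eq:ident}, where a prime denotes $d/ds$. With \eqref{eq:blocks} this gives
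\begin{align}
[Q,\Phi]&=-s\,DG(\cB J^\dagger-J\cB^\dagger)GD,\\
\Theta&=s^2D\big[G'\cB J^\dagger G-G\cB J^\dagger G'-G\cB J'^\dagger G\big]D+\text{h.c.}
\end{align}
Here $J'=-J\Omega^{-1}$ and $G'=-G(1+JD^2J^\dagger)G$. Since $0\le s(1+JD^2J^\dagger)\le G^{-1}$, we can write $G'=-G^{1/2}YG^{1/2}/s$ with $\|Y\|\le1$. By \eqref{eq:CS} and \eqref{eq:norms}, each of the two terms in $\Xi$, the two in $[Q,\Phi]$ and the six in $\Theta$ has entries bounded by $\rho_a\rho_b\|\cB\|/\sqrt s$. Hence
\begin{equation}\label{eq:Bb}
|\Xi_{ab}|\le\frac{2\|\cB\|}{\sqrt s}\rho_a\rho_b,\qquad|\Theta_{ab}|\le\frac{6\|\cB\|}{\sqrt s}\rho_a\rho_b,\qquad|[Q,\Phi]_{ab}|\le\frac{2\|\cB\|}{\sqrt s}\rho_a\rho_b .
\end{equation}

In terms of $\eta=w/(s+w)\in(0,1]$, the weights of $\Xi$, $\Theta$ and $[Q,\Phi]$ in $32\pi^2v^2\Delta^L$ have moduli $1+3\eta$, $|1-3\eta|$ and $3r(1-\eta^2)$. For the physical lepton masses $r<2$, and then
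\begin{equation}
4(1+3\eta)+4|1-3\eta|+6r(1-\eta^2)\le24,\qquad 2(1+3\eta)+6|1-3\eta|+6r(1-\eta^2)\le24 .
\end{equation}
For $\eta\le1/3$ both expressions are at most $20$. For $\eta\ge1/3$ they increase with $\eta$, reaching $24$ and $20$ at $\eta=1$. Using \eqref{eq:qb} for $\sqrt s\le\Mb$ and \eqref{eq:Bb} otherwise proves \eqref{eq:master}. The bound on $\Delta^R$ follows in the same way from $2m_im_j/(m_j^2-m_i^2)\le4m_i/m_j$.

\end{document}
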